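\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}

\begin{document}
\title{Hyperbolic subalgebras of $\mathbf{E_{10}}$ from the roots of $\mathbf{E_8}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viswanath's theorem that all simply laced hyperbolic Kac-Moody algebras embed in $E_{10}$. A single formula produces the simple roots of each of these subalgebras from roots of $E_8$. The classification of hyperbolic diagrams is not used.
\end{abstract}

\maketitle

\section{Introduction}

A Kac-Moody algebra of finite or affine type can be described explicitly in terms of a finite root system. No comparable description is known for the hyperbolic algebras, and one way to study them is to ask which of them contain which others. Feingold and Nicolai \cite{fn} found all the simply laced hyperbolic algebras of rank $2$ inside one algebra of rank $3$. Viswanath \cite{v} then proved that $E_{10}$ contains the simply laced hyperbolic algebras of all ranks.

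The proof in \cite{v} starts from the list of the $23$ simply laced hyperbolic diagrams of rank at least $3$. It introduces four operations on diagrams and reaches the entries of the list by chains of these operations, some of which pass through non-hyperbolic diagrams. Three entries need a further construction, and rank $2$ is quoted from \cite{fn}. Raghavan, Roy and Viswanath \cite{rrv} have extended such operations to symmetrizable diagrams. Felikson and Tumarkin \cite{ft} classified the inclusions between hyperbolic Weyl groups and applied this to subalgebras, again working through the list of diagrams.

This letter shows that {\em neither the list nor the chains are needed}. A simply laced hyperbolic matrix $(a_{ij})$ always has a vertex $v$ whose removal leaves the Gram matrix of some roots $\gamma_i$ of $E_8$. If $\al_{-1}$ is the overextended simple root of $E_{10}$ and $\delta$ is the null root of $E_8^{(1)}$, then
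\begin{equation}\label{formula}
\beta_v=\al_{-1},\qquad \beta_i=\gamma_i-a_{iv}\,\delta\quad(i\neq v)
\end{equation}
are the simple roots of the required subalgebra. We prove this using only textbook facts from \cite{kac}.

The ingredients have precedents. Adding multiples of $\delta$ to simple roots is a device of \cite{fn} and of Principles B and B$'$ in \cite{v}. For overextended diagrams, Carbone, Raghavan, Ransingh, Roy and Viswanath \cite{crrrv} reduce the embedding problem to finite root systems. Placing an affine subdiagram first and then searching for the last root is one of the methods of \cite[\S5]{ft}. What we add is that the last root can always be taken to be $\al_{-1}$, with the other roots shifted to fit it, and that this one choice covers every simply laced hyperbolic diagram.

\section{Simply laced diagrams and their realizations}

We work over $\mathbb{C}$. Throughout, $A=(a_{ij})$ is a symmetric $n\times n$ generalized Cartan matrix, so that $a_{ii}=2$ and $a_{ij}=a_{ji}\in\mathbb{Z}_{\leq0}$ for $i\neq j$. Its diagram $D$ has $|a_{ij}|$ edges between distinct vertices $i$ and $j$. Subdiagrams are always induced, $D-v$ is the subdiagram obtained by removing the vertex $v$, and $\oplus$ denotes disjoint union. We call $D$ {\em hyperbolic} if it is connected and of neither finite nor affine type, while each proper connected subdiagram is of one of these two types.

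When $A$ is nonsingular, the Kac-Moody algebra $\g(A)=\g(D)$ has generators $h_i,e_i,f_i$ and defining relations
\begin{gather}
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_i]=h_i,\label{easy}\\
[e_i,f_j]=(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\qquad(i\neq j).\label{serre}
\end{gather}

The diagram of $E_{10}$ is the path $-1,0,1,\dots,7$ with a further vertex $8$ joined to $5$. The vertices $0,\dots,8$ form $E_8^{(1)}$, and $1,\dots,8$ form $E_8$. Write $\al_i$ for the simple roots, $\Phi$ for the set of roots of $E_{10}$, and $\Delta\subset\Phi$ for the set of roots of $E_8$. The invariant form is normalized by $(\al_i,\al_i)=2$, and we use it to identify the Cartan subalgebra with its dual. Let $\theta$ be the highest root of $\Delta$ and $\delta=\al_0+\theta$. Then
\begin{equation}\label{products}
(\delta,\delta)=(\delta,\gamma)=(\al_{-1},\gamma)=0\quad(\gamma\in\Delta),\qquad(\al_{-1},\delta)=-1.
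\end{equation}

We shall use the following standard facts.
\begin{itemize}
\item[(K1)] The connected diagrams of finite type are $A_m$, $D_m$, $E_6$, $E_7$, $E_8$. The affine diagrams are their extensions $Z^{(1)}$. The matrix of $Z^{(1)}$ is the Gram matrix of the simple roots of $Z$ together with the negative of the highest root, and its kernel is spanned by a vector with positive entries. Proper subdiagrams of $Z$ and of $Z^{(1)}$ are of finite type \cite[Chapters 4 and 7]{kac}.
\item[(K2)] If $A$ is nonsingular, then $\g(A)$ is a direct sum of simple Lie algebras, one for each component of $D$ \cite[Proposition 1.7 and Theorem 9.11]{kac}.
\item[(K3)] Each $\beta\in\Phi$ satisfies $(\beta,\beta)\leq2$, and there are root vectors $E_\beta$, $F_\beta$ for $\beta$, $-\beta$ with $[E_\beta,F_\beta]=\beta$ \cite[Proposition 5.2 and Theorem 2.2]{kac}.
\item[(K4)] If $\gamma\in\Delta$ and $k\in\mathbb{Z}$, then $\gamma+k\delta$ is a root of $E_8^{(1)}$, and hence of $E_{10}$ \cite[Proposition 6.3]{kac}.
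\end{itemize}

Here is the theorem to be proved.

\begin{theorem}[Viswanath]\label{main}
Every simply laced hyperbolic Kac-Moody algebra is isomorphic to a Lie subalgebra of $E_{10}$.
\end{theorem}

\begin{definition}
A diagram with matrix $(a_{ij})$ is {\em realized} in a set $S$ of roots if there are $\beta_i\in S$ with $(\beta_i,\beta_j)=a_{ij}$ for all $i,j$. The $\beta_i$ need not be positive or linearly independent.
\end{definition}

The passage from roots to subalgebras is well known \cite{naito,fn,crrrv}. We include a proof of the case we need.

\begin{lemma}\label{lie}
If $A$ is nonsingular and $D$ is realized in $\Phi$, then $\g(A)$ embeds in $E_{10}$.
\end{lemma}

\begin{proof}
Send $h_i,e_i,f_i$ to $\beta_i,E_{\beta_i},F_{\beta_i}$. The relations \eqref{easy} clearly hold. For $i\neq j$, both $\beta_i-\beta_j$ and $\beta_j+(1-a_{ij})\beta_i$ have norm $4-2a_{ij}\geq4$. By (K3) they are neither roots nor zero, so \eqref{serre} holds as well. The resulting homomorphism is nonzero on each simple summand of $\g(A)$, so it is injective by (K2).
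\end{proof}

Theorem \ref{main} is therefore a consequence of the next proposition, which is proved in Sections \ref{construct} and \ref{proof}.

\begin{proposition}\label{mainprop}
Every simply laced hyperbolic diagram has a nonsingular matrix and is realized in $\Phi$.
\end{proposition}

\section{Constructing realizations}\label{construct}

A realization in $E_8$ can be lifted to $E_{10}$ so as to gain one vertex, attached in any way we like.

\begin{lemma}\label{lift}
If $D-v$ is realized in $\Delta$, then $D$ is realized in $\Phi$.
\end{lemma}

\begin{proof}
Let the roots $\gamma_i\in\Delta$ realize $D-v$, and define the $\beta_i$ by \eqref{formula}. They lie in $\Phi$ by (K4), and $(\beta_v,\beta_v)=2$. For $i,j\neq v$, \eqref{products} gives
\[
(\beta_i,\beta_j)=(\gamma_i,\gamma_j)=a_{ij},\qquad(\beta_i,\beta_v)=-a_{iv}(\delta,\al_{-1})=a_{iv}.\qedhere
\]
\end{proof}

The realizations in $\Delta$ that we need are classical \cite{bds}.

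\begin{lemma}\label{e8}
If $Z$ is a connected diagram of finite type with at most $8$ vertices, then $Z$ and $Z^{(1)}$ are realized in $\Delta$.
\end{lemma}

\begin{proof}
The roots $-\theta,\al_1,\dots,\al_8$ realize $E_8^{(1)}$. Removing its vertex $8$, $7$ or $0$ leaves $A_8$, $D_8$ or $E_8$, and $Z$ is a subdiagram of one of these three. So $Z$ is realized in $\Delta$. Since $\Delta$ is stable under its reflections, it contains the whole root system of type $Z$ that these roots generate. Adjoining the negative of the highest root of that system realizes $Z^{(1)}$.
\end{proof}

For example, $\al_{-1}$ and $\al_1+a\delta$ realize the diagram with two vertices and $a$ edges. The roots $\al_{-1}$, $\al_1+a\delta$, $-\al_1+b\delta$, with $a,b\geq0$, realize all diagrams with three vertices that contain $A_1^{(1)}$.

\section{Proof of the theorem}\label{proof}

It remains to find the vertex $v$.

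\begin{lemma}\label{vertex}
A simply laced hyperbolic diagram $D$ with $n\geq3$ vertices has a vertex $v$ such that $D-v=Z^{(1)}$, where $Z$ is connected of finite type and has at most $8$ vertices.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{small}
\text{a connected subdiagram with at most $n-2$ vertices is of finite type.}
\end{equation}
Indeed, adding an adjacent vertex to it gives a connected subdiagram that is still proper, hence finite or affine, and (K1) applies.

Next, $D$ has an affine subdiagram $X$, by the usual argument from the ADE classification. If $D$ has a multiple edge, its two ends form a proper subdiagram that is not of finite type, and so is affine. If $D$ has no multiple edge but has a cycle, take a shortest cycle. Otherwise $D$ is a tree. A tree containing no $D_m^{(1)}$ is a path or has three arms issuing from a single branch vertex. If it also contains none of $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, whose arm lengths are $(2,2,2)$, $(1,3,3)$, $(1,2,5)$, then it is of finite type. As $D$ is not of finite type, $X$ exists in this case too.

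Since $X\neq D$, \eqref{small} shows that $X=D-v$ for some $v$. Thus $X=Z^{(1)}$, where $Z$ has $m=n-2$ vertices. Suppose that $m\geq9$, so that $Z$ is $A_m$ or $D_m$. Let $u$ be a neighbor of $v$, and form $X'$ by removing two vertices from $X$ as follows.
\begin{itemize}
\item If $X$ is the cycle $A_m^{(1)}$, remove the third and fourth vertices after $u$. Then $X'$ is the path $A_{m-1}$, and $u$ is at distance at least $2$ from both ends.
\item If $X=D_m^{(1)}$, remove the two leaves at a branch vertex farthest from $u$. Then $X'=D_{m-1}$, and $u$ is a vertex of $X'$ other than the tip of the long arm.
\end{itemize}
The subdiagram $X'\cup\{v\}$ is connected and has $m=n-2\geq9$ vertices, so by \eqref{small} it is $A_m$ or $D_m$. But these arise from $A_{m-1}$ only by attaching a leaf at or next to an end, and from $D_{m-1}$ only by attaching a leaf at the tip of the long arm. This is impossible, because $v$ is joined to $u$. Hence $m\leq8$.
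\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
If $n=2$, then $D-v=A_1$ for either vertex $v$. If $n\geq3$, take $v$ from Lemma \ref{vertex}. In both cases $D-v$ is realized in $\Delta$ by Lemma \ref{e8}, and so $D$ is realized in $\Phi$ by Lemma \ref{lift}.

We check that $A$ is nonsingular. For $n=2$ we have $\det A=4-a_{12}^2<0$. For $n\geq3$, let $c$ be a positive null vector of the matrix of $D-v$, extended by $c_v=0$. The only nonzero entry of $Ac$ is the one at $v$, which is negative because $v$ has a neighbor. If $Ax=0$, then $x^{T}Ac=0$ gives $x_v=0$. So $x$ is a null vector for $D-v$, and hence a multiple of $c$. Since $Ac\neq0$, we get $x=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip
We remark that the $\beta_i$ can be chosen positive, as they are in \cite{v}. Let $u$ be a neighbor of $v$. The $\gamma_i$ with $i\neq u,v$ realize a diagram of finite type, so they are linearly independent and some element $w$ of the Weyl group of $E_8$ makes them all positive. Replace every $\gamma_i$ by $w\gamma_i$ in \eqref{formula}. Then all the $\beta_i$ are positive, including $\beta_u$, since $-a_{uv}\geq1$.

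\section{Disconnected diagrams}

Lemmas \ref{lie} and \ref{lift} do not require $D$ to be connected or hyperbolic, so the same formula gives further embeddings.

\begin{proposition}\label{disc}
Let $Z\oplus Y$ be a proper subdiagram of $E_8^{(1)}$, with $Z$ connected and nonempty. Let $D$ be any connected diagram obtained by adding one vertex to $Z^{(1)}$. Then $\g(D)\oplus\g(Y)$ embeds in $E_{10}$.
\end{proposition}

\begin{proof}
As in Lemma \ref{e8}, $Z\oplus Y$ is realized in $\Delta$. The highest root of $Z$ is orthogonal to the roots realizing $Y$, so $Z^{(1)}\oplus Y$ is realized in $\Delta$ too. By Lemma \ref{lift}, $D\oplus Y$ is realized in $\Phi$. The matrix of $D$ is nonsingular by the last paragraph of the proof of Proposition \ref{mainprop}, and $Y$ is of finite type. Now apply Lemma \ref{lie}.
\end{proof}

Write $HZ^{(1)}$ for $Z^{(1)}$ with a leaf attached to its extending vertex. Removing the vertex $1$ or $2$ from $E_8^{(1)}$ leaves $E_7\oplus A_1$ or $E_6\oplus A_2$. We thus recover the remaining two embeddings of \cite{v}, which were found there by computing with fundamental weights.

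\begin{corollary}
Both $\g(HE_7^{(1)})\oplus\mathfrak{sl}_2$ and $\g(HE_6^{(1)})\oplus\mathfrak{sl}_3$ embed in $E_{10}$.
\end{corollary}

\end{document}
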